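# A sharp transition in the avalanche statistics of the 3d Gaussian Random Field Ising Model with metastable dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every value of the disorder $\sigma$ in the adiabatically driven, zero-temperature 3d Gaussian Random Field Ising Model belongs to one of two phases. In the regular phase avalanche sizes have an exponential tail, the largest avalanche has size $O(\ln L)$, and the hysteresis loop is analytic. In the singular phase the size distribution obeys a power-law lower bound, the largest avalanche has diameter at least of order $L^{1/4}$, and avalanches of diameter proportional to $L$ occur with probability at least a power of $1/L$. There is no intermediate behaviour. The largest singular value $\sigma_*$ exists and satisfies $0<\sigma_*<4$, so the power-law bounds hold at the threshold itself. We also prove that any discontinuity of the loop on the infinite lattice consists of a single connected avalanche. We do not compute critical exponents, and we do not prove that a discontinuity occurs.

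## I. Introduction

A disordered magnet driven slowly at low temperature stays trapped in metastable states and leaves them in sudden bursts, or avalanches. The shape of its hysteresis loop depends on whether these bursts remain microscopic or grow with the sample.

The standard model for this question is the Gaussian Random Field Ising Model (GRFIM) at $T=0$ [1]. Simulations in three dimensions indicate a critical disorder $\sigma_c\simeq2.2$ [2–5]. Pérez-Reche and Vives [3,4] extracted the following scenario from finite-size scaling. Above $\sigma_c$ no avalanche spans a large sample. At $\sigma_c$ the sizes follow a power law and the number of spanning avalanches grows as $L^\theta$, with $\theta\simeq0.1$. Below $\sigma_c$ a single avalanche produces a magnetization jump.

Little of this has been proved. The model is solvable on the Bethe lattice [6], and at weak disorder it is related to bootstrap percolation [7]. The closest rigorous work is that of Ding, Yang and Zhuang [8]. They show that, as $\sigma\to0$, most spins of the cubic lattice flip near the field $3-\sqrt3$, and they note that no macroscopic avalanche occurs for very large $\sigma$. Their results leave three problems open.

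The first is whether the transition is sharp. Between the microscopic avalanches of strong disorder and a power law there could be a range of $\sigma$ with stretched exponential tails. Nor is it known that a power law appears at the threshold.

The second is what a finite sample says about the thermodynamic limit. A rare region absent from every simulated sample could, in principle, launch an avalanche in a larger one.

The third is whether a jump is really one avalanche. The closing section of Ref. [3] warns that many separate avalanches might accumulate at a single field.

In this paper we settle the first problem, give a finite-size criterion for the second, and settle the third on the infinite lattice. Section II defines the model and Section III states the results. Section IV shows that boundary effects travel along chains of avalanches ordered in field. Sections V and VI treat the two phases, and Section VII bounds the critical disorder. The magnetization discontinuity is studied in Section VIII. Section IX compares with earlier work and Section X concludes.

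## II. Model

Spins $S_x=\pm1$ occupy either $\mathbb Z^3$ or the periodic $L\times L\times L$ lattice, which we call the torus. The energy is

$$\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y-\sum_x(h_x+H)S_x ,$$

where the $h_x$ are independent centred Gaussians of standard deviation $\sigma$. We raise $H$ from $-\infty$, starting with all spins down. By symmetry this is equivalent to the descending branch studied in Ref. [3].

A down spin with $n$ up neighbours flips once $H$ reaches

$$t_{x,n}=6-2n-h_x,\qquad n=0,\dots,6 .$$

Its *threshold* $\kappa_x(H)$ is the least $n$ with $t_{x,n}\le H$, or $7$ if there is none. Let $U(H)$ be the set of sites that can be flipped by a finite sequence of such moves at field $H$. Call a set *closed* if no site $x$ outside it has $\kappa_x(H)$ or more neighbours inside it. Then $U(H)$ is the smallest closed set, so the order of the flips is irrelevant [6]. The *flip field* of $x$ is $\phi_x=\inf\{H:x\in U(H)\}$. On $\mathbb Z^3$ the magnetization is $m(H)=2P(\phi_0\le H)-1$.

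On a finite lattice the numbers $t_{x,n}$ are almost surely distinct. An *avalanche* is the set of sites sharing a flip field. It is connected, and its field equals $t_{y,n}$ for exactly one of its sites $y$, the *trigger*. Distances are taken in the maximum norm, and $\ell_{\max}$ is the largest avalanche diameter in a half loop. A spanning avalanche has size at least $L$ and diameter $\lfloor L/2\rfloor$. The mean number of spanning avalanches is $N_s$.

A set $S$ is *stable* at $H$ if every $x\in S$ has fewer than $\kappa_x(H)$ neighbours outside $S$. No spin of $S$ can then flip, even if all other spins are up.

Let $\Lambda_R=\{x:|x|\le R\}$. Write $\phi_x^+$ and $\phi_x^-$ for the flip fields in $\Lambda_{3R}$ when the outside spins are frozen up and down, respectively. By monotonicity, in any system containing this box,

$$\phi_x^+\le\phi_x\le\phi_x^- .$$

On the torus we require $L\ge6R+3$. Define the event

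$$E_R=\{\phi_x^+\ne\phi_x^-\text{ for some }x\in\Lambda_R\},$$

which depends only on the random fields in $\Lambda_{3R}$. Fix the absolute constants

$$\Delta=15^3,\qquad \varepsilon_0=(e^2\Delta)^{-(\Delta+1)} .$$

We call $\sigma$ **regular** if $P(E_R)<\varepsilon_0$ for some $R\ge1$, and **singular** otherwise. The letters $c,C$ denote positive constants that may change from line to line.

## III. Results

**Theorem 1.**

(a) *Let $\sigma$ be regular. There are $c,C$ depending on $\sigma$ such that, for all $L$ and $s$,*

$$\big\langle\text{number of avalanches of size}\ge s\big\rangle\le CL^3e^{-cs}. \tag{1}$$

*Moreover, $m(H)$ is real analytic on the whole real line.*

(b) *Let $\sigma$ be singular. There is an absolute constant $c$ such that, for all $L$ and all integers $\ell\ge1$,*

$$P(\ell_{\max}\le\ell)\le\exp\!\big(-c\,\lfloor cL/\ell^4\rfloor^3\big). \tag{2}$$

*If $L\ge\ell^4/c$, then*

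$$P(\text{the avalanche containing a given spin has diameter}>\ell)\ge c\,\ell^{-12}. \tag{3}$$

*Finally, for $L\ge15$ and some $c(\sigma)>0$,*

$$P(\ell_{\max}>L/5)\ge c(\sigma)\,L^{-36}. \tag{4}$$

(c) *The regular values form an open set containing $[4,\infty)$. All sufficiently small $\sigma$ are singular.*

By (1), a regular sample has largest avalanche $O(\ln L)$ with high probability, and $N_s\le CL^3e^{-cL}$. By (2), a singular sample has $\ell_{\max}\ge L^{1/4}/\omega(L)$ with high probability, for any $\omega(L)\to\infty$. Nothing lies in between.

Equation (2) is also a finite-size criterion. If it fails for one pair $(L,\ell)$, then (1) holds for all sizes.

**Corollary.** *There is a largest singular value $\sigma_*$, and $0<\sigma_*<4$. Part (a) holds for every $\sigma>\sigma_*$, and the bounds (2)–(4) hold at $\sigma=\sigma_*$.*

The second theorem concerns the infinite lattice. For a fixed field $H_c$, let $J=\{x\in\mathbb Z^3:\phi_x=H_c\}$.

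**Theorem 2.** *Suppose that $m$ has a jump $\Delta m>0$ at $H_c$. Then $J$ is almost surely a single infinite connected set, of density $\Delta m/2$.*

By Theorem 1(a), such a $\sigma$ is singular. A jump is therefore always accompanied by avalanches of polynomial size in finite samples.

## IV. Chains of avalanches

A *chain* is a sequence of avalanches of the torus in which consecutive ones are adjacent and the fields are strictly monotone. The first lemma shows that the avalanches of the periodic system detect the effect of both frozen boundary conditions.

**Lemma 1.** *On $E_R$ there is a chain whose first avalanche meets $\Lambda_R$ and whose last avalanche is not contained in $\Lambda_{3R}$.*

*Proof.* Take $x\in\Lambda_R$ with $\phi_x^+<\phi_x^-$. Then $\phi_x<\phi_x^-$ or $\phi_x^+<\phi_x$.

In the first case, let $W$ be the union of all chains of decreasing field that start from the avalanche of $x$. When a site of $W$ flips, each of its up neighbours lies in the same avalanche or in an adjacent earlier one, and hence in $W$. So $W$ can be flipped at field $\phi_x$ without help from outside. If $W\subset\Lambda_{3R}$, this gives $\phi_x^-\le\phi_x$, a contradiction.

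In the second case, define $W$ using chains of increasing field. For $y\in W$, every neighbour of $y$ outside $W$ flips strictly before $y$. Just below $\phi_y$ all these neighbours are up and $y$ is still down. Since $\phi_y\ge\phi_x$, the set $W$ is stable at every $H<\phi_x$. If $W\subset\Lambda_{3R}$, this gives $\phi_x^+\ge\phi_x$, again a contradiction. ∎

A long chain of small avalanches needs many nearby triggers whose fields happen to be ordered. We bound this by counting increasing paths, a device familiar from random sequential adsorption [9].

**Lemma 2.** *There is an absolute integer $K$ with the following property. For $\ell\ge1$ put $R=K\ell^4$. There is an event $M$, depending only on the fields in $\Lambda_{3R}$, with $P(M)\le\varepsilon_0/2$, such that on $E_R\setminus M$ the box $\Lambda_{3R}$ meets an avalanche of diameter greater than $\ell$.*

*Proof.* Put $k=K\ell^3$. Let $M$ be the event that $\Lambda_{3R}$ contains distinct sites $y_1,\dots,y_k$, with consecutive distances at most $2\ell+1$, for which $t_{y_i,n_i}$ is strictly monotone for some choice of $n_1,\dots,n_k$.

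Fix the sites and the $n_i$, and let $k_n$ be the number of indices with $n_i=n$. The variables sharing a value of $n$ are independent and identically distributed. The sequence is therefore increasing with probability at most $\prod_n1/k_n!$. Summing over the choices of $n_i$ gives

$$\sum_{k_0+\dots+k_6=k}\frac{k!}{\prod_n(k_n!)^2}
=\frac1{k!}\sum_{k_0+\dots+k_6=k}\binom{k}{k_0,\dots,k_6}^2\le\frac{49^k}{k!}.$$

Hence

$$P(M)\le2(6R+1)^3\,\frac{[49(4\ell+3)^3]^k}{k!}\le2(7K\ell^4)^3\,2^{-K\ell^3}$$

for $K\ge10^5$. For a large absolute $K$ this is at most $\varepsilon_0/2$, whatever $\ell$ and $\sigma$.

Now take the chain of Lemma 1. As long as its avalanches have diameter at most $\ell$, the $j$th lies within distance $R+j(\ell+1)-1$ of the origin. This is less than $3R$ for $j\le k$. So either the first $k$ avalanches are all small and their triggers realize $M$, or an avalanche of diameter greater than $\ell$ meets $\Lambda_{3R}$. ∎

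## V. Scaling of the largest avalanche in the singular phase

### A. Proof of (2) and (3)

For singular $\sigma$, Lemma 2 gives $P(E_R\setminus M)\ge\varepsilon_0/2$. The torus contains $\lfloor L/9R\rfloor^3$ disjoint translates of $\Lambda_{3R}$, and the corresponding events are independent. If $\ell_{\max}\le\ell$, none of them occurs. Thus

$$P(\ell_{\max}\le\ell)\le(1-\varepsilon_0/2)^{\lfloor L/(9K\ell^4)\rfloor^3},$$

which proves (2).

Likewise, the mean number of sites of $\Lambda_{3R}$ in avalanches of diameter greater than $\ell$ is at least $\varepsilon_0/2$. Dividing by $(6R+1)^3$ gives (3).

### B. Proof of (4)

Put $r=\lfloor L/5\rfloor$, so that $4r+3\le L$, and let $\varepsilon=P(\ell_{\max}>r)$. We show that, if $\varepsilon$ is very small, the flip fields obey a local rule that can be transplanted to a much larger torus. Constants here may depend on $\sigma$.

*The local rule.* The function $\phi_0(h)$ is Lipschitz. When the $t_{x,n}$ are distinct, its gradient has one nonzero entry, equal to $-1$, at the trigger of the avalanche containing the origin.

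We use the Gaussian interpolation of Maurey and Pisier [10]. Let $h'$ be an independent copy of $h$. Set $h(t)=h$ in $\Lambda_r$ and $h(t)=h\cos t+h'\sin t$ outside. Each $h(t)$ has the law of $h$ and is independent of $dh(t)/dt$. The derivative of $\phi_0(h(t))$ vanishes unless the trigger lies outside $\Lambda_r$, which has probability at most $\varepsilon$. Therefore

$$\big\langle|\phi_0(h(0))-\phi_0(h(\pi/2))|\big\rangle\le2\sigma\varepsilon .$$

Let $0<\eta<2$. If the two flip fields differ, at least one of the following happens:

- One of the two triggers lies outside $\Lambda_r$. This has probability at most $2\varepsilon$.
- The difference is at least $\eta$. This has probability at most $2\sigma\varepsilon/\eta$.
- Two numbers $t_{y,n}$ belonging to distinct sites of $\Lambda_r$ lie within $\eta$ of each other. This has probability at most $Cr^6\eta$.

Take $\eta=\sqrt\varepsilon/r^3$. By Fubini's theorem we can fix $h'$ and obtain a function $f$ of the fields in $\Lambda_r$ with

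$$P(\phi_0\ne f)\le Cr^3\sqrt\varepsilon .$$

*Transplanting the rule.* On any torus of side at least $4r+3$, let $\psi_x$ be $f$ evaluated on the fields in $x+\Lambda_r$. Call $x$ *consistent* if both of the following hold.

1. For every $H<\psi_x$, the site $x$ has fewer than $\kappa_x(H)$ neighbours $z$ with $\psi_z\le H$.
2. The component $A$ of $\{z:\psi_z=\psi_x\}$ containing $x$ has diameter at most $r$. Its sites can be flipped one at a time at field $\psi_x$, counting as up only sites of smaller $\psi$ and sites of $A$ already flipped.

Consistency depends only on the fields within distance $2r+1$ of $x$, so its probability is the same on all these tori. On the torus of side $L$ it holds whenever $\ell_{\max}\le r$ and $\psi=\phi$ within distance $r+1$ of $x$. It therefore fails with probability at most $Cr^6\sqrt\varepsilon$.

Now take a torus of side $K'r^4$, with the absolute integer $K'$ so large that (2) gives $P(\ell_{\max}\le r)\le1/2$ there. Suppose all its sites are consistent. Condition 1 says that $\{\psi\le H\}$ is closed, so it contains $U(H)$. Condition 2 gives the reverse inclusion, by induction on the values of $\psi$. Thus $\psi=\phi$, and $\ell_{\max}\le r$.

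Consequently, some site is inconsistent with probability at least $1/2$. A union bound gives $Cr^{12}\cdot r^6\sqrt\varepsilon\ge1/2$, which proves (4). ∎

## VI. Distribution of sizes in the regular phase

Fix $R$ with $P(E_R)<\varepsilon_0$. Cover the lattice by translates of $\Lambda_R$, called *blocks*, whose centres form a product grid with spacings between $R$ and $2R+1$. Tori with $L<6R+3$ are absorbed into the constant $C$ of (1).

Two blocks are *neighbours* if their centres are within distance $6R+1$. Each block has at most $\Delta$ neighbours. A block is *bad* if its translate of $E_R$ occurs, and *good* otherwise.

Any $n$ blocks include at least $n/(\Delta+1)$ pairwise non-neighbouring ones, whose states are independent. At most $(e\Delta)^n$ connected families of $n$ blocks contain a given block. By the choice of $\varepsilon_0$,

$$P(\text{a given block lies in a connected family of }n\text{ bad blocks})\le e^{-n}. \tag{5}$$

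### A. Exponential tail

Suppose that an avalanche with trigger $y$ contains a site $x$ of a good block. Then $\phi_x=\phi_x^-=t_{z,n}$ for some $z$ within distance $3R$ of the centre of the block. The numbers $t_{z,n}$ are distinct, so $z=y$.

The avalanche thus meets only those good blocks whose centres are within distance $3R$ of $y$. Since it is connected, it is covered by the at most $\Delta$ blocks with such centres and the at most $\Delta^2$ clusters of bad blocks adjacent to them. By (5), $y$ triggers an avalanche of size at least $s$ with probability at most $Ce^{-cs}$. Summing over $y$ proves (1).

### B. Analyticity

Work on $\mathbb Z^3$ at a fixed field $H$. Now call a block bad if its two boundary conditions give different spins in it at this field. This event depends only on the thresholds, and (5) still holds.

Let $\mathcal K$ consist of the block of the origin and the bad clusters adjacent to it. Then $|\mathcal K|$ has an exponential tail. The blocks surrounding $\mathcal K$ are good, so their spins are determined by nearby thresholds. The spins in $\mathcal K$ are obtained by relaxing with those boundary values. Hence

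$$P(0\in U(H))=\sum_{\mathcal B}P(\mathcal K=\mathcal B,\ 0\in U(H)), \tag{6}$$

where the sum runs over finite families of blocks, and each term involves at most $C|\mathcal B|$ thresholds.

We complexify as in Kesten's argument for percolation [11]. Each term of (6) is a sum of products of at most $C|\mathcal B|$ factors $\pi_j(H)=P(\kappa_0(H)=j)$. These functions are entire, and positive on the real axis. Given a real $H_0$ and $\delta>0$, we have $|\pi_j(H)|\le e^\delta\pi_j(H_0)$ in a complex disc around $H_0$. For small $\delta$, the exponential tail of $|\mathcal K|$ makes (6) converge uniformly in that disc. This completes the proof of Theorem 1(a).

The same construction shows that the spin at the origin is unchanged if all spins outside a sufficiently large box are frozen up. The down spins of that box form a stable set. We record the consequence:

> **(R)** For regular $\sigma$ and fixed $H$, every down spin of $\mathbb Z^3$ almost surely belongs to a finite stable set.

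## VII. Bounds on the critical disorder

The probability $P(E_R)$ is the Gaussian measure of a fixed finite-dimensional set, so it is continuous in $\sigma$. The regular values therefore form an open set. It remains to show that neither phase is empty.

### A. Strong disorder

For $1\le j\le6$, the event $\kappa_x(H)=j$ confines $h_x$ to an interval of length $2$. Its probability is at most $a=\sqrt{2/\pi}/\sigma$, and $5a<1$ for $\sigma\ge4$.

Relax each avalanche by flipping unstable spins one at a time, in a fixed order of priority. Every spin except the trigger has a *parent*, the neighbour whose flip made it unstable. An avalanche of diameter greater than $2k$ contains a self-avoiding path $x_0,\dots,x_k$ in which $x_0$ is the trigger and $x_{j-1}$ is the parent of $x_j$.

Fix such a path and the index $n$ of its field $H=t_{x_0,n}$. Let $N_j$ be the number of up neighbours of $x_j$ just after $x_{j-1}$ flips, in the dynamics where $x_j,\dots,x_k$ are frozen down. This number does not depend on $h_{x_j},\dots,h_{x_k}$.

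On the event under consideration, none of these spins is unstable before that moment. The frozen and true dynamics therefore agree until then, and $\kappa_{x_j}(H)=N_j\in\{1,\dots,6\}$. Integrating successively over $h_{x_k},\dots,h_{x_1}$ bounds the probability by $a^k$. Summing over paths and over $n$,

$$P(\ell_{\max}>2k)\le9L^3(5a)^k .$$

For $\sigma\ge4$ this gives $\ell_{\max}=O(\ln L)$ with high probability, which is incompatible with (2). So $\sigma$ is regular.

### B. Weak disorder

We use one result from the literature, Theorem 1.3(i) of Ref. [8]: *for fixed $H<3-\sqrt3$, the probability that the origin of $\mathbb Z^3$ is down at field $H$ tends to $1$ as $\sigma\to0$.* Take $H=1.26<3-\sqrt3$. By (R), small $\sigma$ is singular once we prove the following.

**Lemma 3.** *At $H=1.26$, the probability that the origin belongs to a finite stable set tends to $0$ as $\sigma\to0$.*

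The proof follows a stable set along a random surface that avoids defects. It borrows the idea of the "curtains" of Gravner and Holroyd [12], built by Lipschitz percolation [13].

*Step 1: good cells.* Call a site *easy* if $\kappa\le2$ and *hard* if $\kappa\ge4$. These events have probabilities $p=P(h\ge0.74)$ and $q=P(h<-1.26)$. For small $\sigma$, Gaussian tails give $q\le p^{2.89}$ and $P(\kappa\ge5)\le p^{19}$.

Put $\lambda=\lceil p^{-1}\ln^2p\rceil$ and $b=\lceil p^{-1/8}\rceil$. Divide the lattice into cubic *cells* of side $2\lambda$, indexed by $\mathbb Z^3$. The *bar* of a cell $v$ is the union of the cells $v+te_1$ with $|t|\le b$. Cut it into *slices* of thickness $\lambda$ normal to $e_1$. The cell is *good* if its bar satisfies the following conditions.

- **(G1)** No site has $\kappa\ge5$, and every axis-parallel segment of $\lambda$ sites contains an easy site.
- **(G2)** No plane normal to $e_2$ or $e_3$ contains two hard sites.
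- **(G3)** There are no hard sites $z_1,\dots,z_b$, with $z_j$ in the $j$th slice from one of the two ends, whose second or third coordinates are strictly monotone.

Condition (G1) fails with probability $O\big(b\lambda^3[p^{19}+(1-p)^\lambda]\big)$. Condition (G2) fails with probability $O(b^2\lambda^5q^2)\le p^{0.53+o(1)}$. Condition (G3) fails with probability at most

$$8\binom{2\lambda}{b}(2q\lambda^2)^b\le8(4eq\lambda^3/b)^b ,$$

which is smaller than any power of $p$ because $q\lambda^3/b\to0$. So a cell is bad with probability at most $p^{1/2}$.

*Step 2: local rules.* Let $S$ be stable, let $\hat S$ be the set of cells that meet it, and let $v\in\hat S$ be good. Say that the *step* $e$ is available if $v+e+te_1\in\hat S$ for some $|t|\le b$. We claim two rules.

- **(E)** For $e=\pm e_2$ and $e'=\pm e_3$, one of the steps $e,e'$ is available.
- **(S)** For $e\in\{\pm e_2,\pm e_3\}$ and $s=\pm1$, the step $e$ is available or $v+se_1\in\hat S$.

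Call the sites outside $S$ up. By stability, a site with at least $\kappa$ up neighbours is up. Consider a row whose sites each have two up neighbours off the line of the row. If it contains an easy site and no hard site, it is up. It is also up if it contains just one hard site and each side of that site either contains an easy site or ends at an up site. Indeed, both sides fill, and the hard site then has four up neighbours.

Suppose (E) fails. By symmetry, the bars of $v-e_3$ and $v-e_2$ are up. We fill the bar of $v$ layer by layer in the direction $e_3$, over an interval $I$ of slices. Initially $I$ is the whole bar.

By (G2), each layer has at most one hard site. If it lies in an end slice of $I$, delete that slice from $I$. The rows of this layer parallel to $e_1$ then fill over $I$ one after another, starting next to the bar of $v-e_2$. By (G3), fewer than $b$ slices are ever deleted at either end. Hence all of $v$ is up, a contradiction.

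Suppose (S) fails. By symmetry, the bar of $v-e_3$ and the cell $v+e_1$ are up. Proceed in the same way, with $I$ ending at $v+e_1$ and deletions made only at its other end.

In each layer, one half of the width contains no hard site. Fill this half by its rows parallel to $e_2$, which have length $\lambda$, starting next to $v+e_1$. The filled half then plays the role of the side bar, and the remaining rows parallel to $e_1$ end at the up cell $v+e_1$. Again all of $v$ is up.

*Step 3: a surface of good cells.* Put $\alpha=1/(100b)$. Give the cell $(i,j,k)$ the coordinates

$$X=\alpha i,\qquad Y=j/100,\qquad Z=k-2\alpha i .$$

Call $(z,n)\in\mathbb Z^2\times\mathbb Z$ *spoiled* if a bad cell lies within distance $10$ of $5(z,n)$ in these coordinates. This has probability at most $\rho=Cbp^{1/2}$, and $\rho\to0$. Points at mutual distances at least $5$ are spoiled independently.

Consider paths that start at level $n=-1$ and use two kinds of moves. A path may move up by one onto a spoiled point. It may also move from $(z,n)$ to $(z',n-1)$, where $z'$ is a nearest neighbour of $z$. Let $F(z)$ be one plus the highest level reached in column $z$.

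A self-avoiding path of $N$ moves ending at $(0,n)$ with $n\ge0$ visits at least $N/2$ spoiled points. At least $N/(2\cdot9^3)$ of them are at mutual distances at least $5$. Therefore

$$P(F(0)>0)\le\sum_{N\ge1}N5^N\rho^{N/1458}\longrightarrow0 .$$

Assume $F(0)=0$. By construction, $F$ is then finite, it changes by at most one between neighbouring columns, and no point $(z,F(z))$ is spoiled. Let $g(X,Y)$ interpolate the values $g(5z)=5F(z)$ bilinearly. Its partial derivatives are bounded by $1$. Define

$$u=Z-g(X,Y).$$

Every cell with $|u|\le5$ is good, and the cell $(0,0,0)$ has $u=0$. Increasing $i$ by one lowers $u$ by an amount between $\alpha$ and $3\alpha$. A step changes $u$ by the change in $k$, with an error of at most $3\alpha b+1/100=0.04$.

*Step 4: the stable set is infinite.* Let $w(u)$ be continuous, with slope $1$ for $u<-2$, slope $1/10$ for $|u|<2$, and slope $-1$ for $u>2$. Put

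$$G=j+\alpha i/2+w(u).$$

A step changes $\alpha i/2$ by at most $0.005$.

Suppose that $S$ is finite and contains the origin. Choose $v$ maximizing $G$ among the cells of $\hat S$ with $|u|\le5$. Apply the rule indicated below.

| Position of $v$ | Rule | Possible moves, with lower bounds on the gain in $G$ |
|---|---|---|
| $u<-4$ | (S) | step $e_3$: $0.95$; move to $v-e_1$: $\alpha/2$ |
| $-4\le u<0$ | (E) | step $e_2$: $0.95$; step $e_3$: $0.09$ |
| $0\le u\le4$ | (S) | step $e_2$: $0.95$; move to $v+e_1$: $\alpha/5$ |
| $u>4$ | (S) | step $-e_3$: $0.95$; move to $v+e_1$: $3\alpha/2$ |

In every case we obtain a cell of $\hat S$ with $|u|\le5$ and larger $G$. This contradiction proves Lemma 3 and completes Theorem 1. ∎

## VIII. Magnetization discontinuity

We now prove Theorem 2. Almost surely $h_x+H_c\notin2\mathbb Z$ for all $x$, so each threshold is constant near $H_c$. Put

$$U=U(H_c)=\{\phi<H_c\},\qquad V=\bigcap_{H>H_c}U(H)=\{\phi\le H_c\}.$$

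Then $J=V\setminus U$. Its density is $\Delta m/2$ by the ergodic theorem.

The set $J$ has no finite component. Suppose $A$ were one. Choose $H>H_c$ so close to $H_c$ that the thresholds on $A$ are unchanged and every site of $U(H)$ adjacent to $A$ lies in $V$. Such sites, when outside $A$, lie in $U$. The first site of $A$ to flip at field $H$ therefore has enough neighbours in $U$ to belong to $U$, a contradiction.

Changing one random field can have effects at any distance. The next lemma cancels them by adjusting the neighbouring fields.

**Lemma 4.** *Let $y\notin J$ be adjacent to $J$. One can shift the neighbouring fields by $0$ or $\pm2$, and replace $h_y$ by any value in a suitable interval, so that $J$ becomes exactly $J\cup\{y\}$.*

*Proof.* Let $n_U$ and $n_V$ be the numbers of neighbours of $y$ in $U$ and $V$. We have $n_U<n_V$. Choose the new $h_y$ so that the threshold of $y$ equals $n_V$ near $H_c$. Below, $H>H_c$ is so close to $H_c$ that $U(H)$ agrees with $V$ on $y$ and its neighbours, and that the old and new thresholds of these sites equal their values at $H_c$.

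*Case $y\in U$.* Add $2$ to the field of each neighbour of $y$ in $V$. This replaces the support that $y$ gave them.

At $H_c$, all of $U\setminus\{y\}$ can still be flipped. This set is closed, since $y$ has only $n_U$ neighbours in it and no other site outside it has gained support. At $H$, all of $U(H)\setminus\{y\}$ can be flipped, and then $y$ flips. The set $U(H)$ remains closed because every modified site lies inside it. So $U$ loses only $y$, and $V$ is unchanged.

*Case $y\notin V$.* Subtract $2$ from the field of each neighbour of $y$ outside $V$.

The flips producing $U$ and $U(H)$ involve no modified site, and $U$ remains closed at $H_c$. At $H$ the site $y$ now flips. The set $U(H)\cup\{y\}$ is closed, because the lowered fields cancel the support from $y$. So $U$ is unchanged, and $V$ gains only $y$. ∎

There are finitely many choices of shifts and intervals, and the Gaussian density is everywhere positive. The modification therefore maps events of positive probability to events of positive probability. By iteration, any box that meets $J$ can be filled without changing $J$ elsewhere.

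The argument of Burton and Keane [14] now applies. By ergodicity, the number of components of $J$ is almost surely constant. If it were finite and larger than one, filling a box that meets two components would lower it with positive probability.

If it were infinite, we could fill a box that meets three components. With positive probability, this box would then lie in $J$, and its removal would split its component into at least three infinite pieces. The number of disjoint translates with this property in a large cube would have mean proportional to the volume. The Burton–Keane counting bound limits it to a constant times the surface, a contradiction. Hence $J$ is connected. ∎

## IX. Discussion

The table compares the numerical scenario with what has been proved here.

| Property | Simulations [3,4] | This work |
|---|---|---|
| Threshold | $\sigma_c=2.21\pm0.02$ | $0<\sigma_*<4$ |
| Above the threshold | no spanning avalanches, smooth loop | exponential tail, $N_s\le CL^3e^{-cL}$, analytic loop |
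| Sizes at the threshold | power law | power-law lower bound (3) |
| System-size avalanches at the threshold | mean number $\sim L^{0.1}$ | probability at least $cL^{-36}$ |
| Discontinuity | one spanning avalanche | any jump on $\mathbb Z^3$ is one connected set |

Several points deserve comment.

- **The threshold.** The definition of $\sigma_*$ uses boundary conditions, but Theorem 1 identifies it with the threshold for exponential avalanche tails. Every $\sigma$ with a jump, or with $N_s$ decaying more slowly than exponentially, satisfies $\sigma\le\sigma_*$. We have not proved that every $\sigma<\sigma_*$ is singular, nor that $\sigma_*$ equals the numerical $\sigma_c$.

- **The exponents.** The powers $1/4$, $12$ and $36$ are far from the simulated behaviour. Their role is to exclude anything intermediate between exponential and power-law decay. Equation (4) concerns diameters above $L/5$ and does not assert spanning.

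- **Finite samples.** Ref. [3] concludes that small samples can reveal the thermodynamic behaviour. Equation (2) makes one version of this precise: small avalanches at one sufficiently large size rule out rare-region catastrophes at all sizes. Our constants are too poor for numerical use.

- **Uniqueness.** Panagiotis and Stauffer [15] prove uniqueness of the supercritical infinite cluster for a class of monotone models. Theorem 2 concerns a different set, the spins that flip at one field, which is not monotone in the disorder. It does not imply that a finite sample performs the whole jump in one step.

- **Existence of the jump.** Whether a macroscopic avalanche occurs at weak disorder, the question raised in Ref. [8], is not decided here.

Theorem 1 is analogous to the sharpness of the percolation transition [16], which excludes a subcritical phase with slowly decaying cluster sizes. Here an avalanche depends on the whole preceding history, so it is not a cluster of independent variables. Lemmas 1 and 2 turn this history to advantage: boundary effects must follow avalanches in the order of their fields, and small avalanches cannot remain ordered over long distances.

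## X. Summary and conclusions

We have shown that the driven 3d GRFIM has a sharp disorder-induced transition in its avalanche statistics. For every $\sigma$, either the avalanches have an exponential tail and the loop is analytic, or the avalanches obey the power-law bounds (2)–(4). Both alternatives occur, and the second holds at the threshold $\sigma_*\in(0,4)$. We have also shown that, on the infinite lattice, any discontinuity of the magnetization is one connected avalanche.

The remaining parts of the scenario of Ref. [3] are the existence of that discontinuity, the divergence of the number of spanning avalanches at the critical point, and the values of the exponents.
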